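\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Characterization of Weakly Regular Bent Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bent partition produces a bent function from every balanced labelling of its cells. Wang, Wei, Fu, Li and Li recently characterized the weakly regular bent partitions (class $\mathcal{WRBP}$) through the duals of the components of a vectorial bent function, and showed that the generated functions are regular unless $p=3$. We give a short, self-contained proof of their theorem. Exchanging the labels in two disjoint pairs of cells yields four Walsh values that form a parallelogram inscribed in a circle, that is, a rectangle. This forces all cells but one to have the same character sum. The argument covers every prime and every depth at least $4$, and it does not use weak regularity. As an application, we also remove weak regularity from their theorem on bent partitions of maximal depth and spreads.
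\end{abstract}

\section{Introduction}
Bent functions go back to Rothaus \cite{R1976} and, in odd characteristic, to Kumar, Scholtz and Welch \cite{KSW1985}. Anbar and Meidl \cite{AM2022} defined bent partitions, which share with spreads the property of producing many bent functions at once.

Let $V_n$ be a vector space of even dimension $n$ over $\mathbb{F}_p$. A partition of $V_n$ is bent if every way of labelling its cells by elements of $\mathbb{F}_p$, with each label used equally often, defines a bent function. It is in class $\mathcal{WRBP}$ if all these functions are weakly regular. Wang, Wei and Fu \cite{WWF2025} showed that the fibres of a vectorial bent function $F$ form such a partition whenever the components $F_c$ are weakly regular with a common sign and have duals of the form $G_c+h$. Wang, Wei, Fu, Li and Li \cite[Theorem 1]{WWFLL2026} proved the converse, and proved that the sign is $1$ for $p\neq 3$. Their results on codes, spreads and MacWilliams-like identities all rest on this theorem.

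The proof in \cite{WWFLL2026} has several layers. The case $p=2$ is quoted from \cite[Proposition 2]{WFWY2024}. The case of odd $p$ and depth $p$ is quoted from \cite[Theorem 2]{WWF2025}, whose proof is a long case analysis of coordinates in an integral basis of $\mathbb{Z}[\zeta_p]$. The equality of the signs of the generated functions is also quoted from \cite{WWF2025}. Larger depths are then reached by exchanging cells and studying vanishing sums of roots of unity, separately for $p=3$ and $p\geq 5$.

This paper makes the following contributions.
\begin{itemize}
\item We prove \cite[Theorem 1]{WWFLL2026} in full, using no earlier result on bent partitions. The layers listed above are replaced by the identity
\begin{equation}\label{rect}
|S+u+v|^2-|S+u|^2-|S+v|^2+|S|^2=2\,\mathrm{Re}(\overline{u}v),\qquad S,u,v\in\mathbb{C},
\end{equation}
together with a direct check at depth $3$.
\item We deduce \cite[Theorem 3]{WWFLL2026}, which relates bent partitions of depth $p^{n/2}$ to spreads, without assuming weak regularity.
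\end{itemize}

Several ingredients come from earlier work. Exchanges of one or two pairs of cells are used in \cite{WWFLL2026,WWFLL2026P}, where the change in a sum is compared with a previously determined list of its possible values. Our simplification is to compare only absolute values, at all four labellings together, so that no such list is needed. The use of Parseval's identity and Galois conjugation to find the sign is from \cite{WWFLL2026}; we shorten it by applying both to the difference of two cells. Wu \cite{Wu2026} proved without any regularity hypothesis, by averaging over labellings, that the depth is a power of $p$. We have compared our argument only with the first version of \cite{Wu2026}, which has since been much expanded, so we claim no priority for the statements that go beyond class $\mathcal{WRBP}$.

Section II fixes the terminology. Section III contains the whole proof of the characterization. Section IV gives the application to spreads, and Section V concludes.

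\section{Preliminaries}
We mostly keep the notation of \cite{WWFLL2026}.
\begin{itemize}
\item $p$ is a prime, $\zeta=e^{2\pi\sqrt{-1}/p}$, $n$ is a positive even integer, and $q=p^{n/2}$.
\item $V_k$ is a $k$-dimensional $\mathbb{F}_p$-space with a non-degenerate symmetric bilinear form $\langle\,,\rangle$.
\item For $A\subseteq V_k$, we put $A^*=A\setminus\{0\}$. The indicator function of $A$ is $\delta_A$, and $\delta_x=\delta_{\{x\}}$.
\item $\chi_a(x)=\zeta^{\langle a,x\rangle}$ and $\chi_a(A)=\sum_{x\in A}\chi_a(x)$.
\item The components of $F:V_n\to V_m$ are $F_c(x)=\langle c,F(x)\rangle$ for $c\in V_m^*$.
\end{itemize}

\subsection{Bent functions}
For $f:V_n\to\mathbb{F}_p$, let $W_f(a)=\sum_{x\in V_n}\zeta^{f(x)-\langle a,x\rangle}$. The function $f$ is \emph{bent} if $|W_f(a)|=q$ for all $a$, and $F:V_n\to V_m$ is \emph{vectorial bent} if all its components are bent. As $n$ is even, \emph{weak regularity} of $f$ means that
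\[
W_f(a)=\epsilon_f\, q\,\zeta^{f^*(a)}\qquad(a\in V_n)
\]
for a constant \emph{sign} $\epsilon_f\in\{\pm1\}$ and a function $f^*:V_n\to\mathbb{F}_p$, the \emph{dual}. For $p=2$ one takes $\epsilon_f=1$. With this convention the sign and the dual are unique. The function is \emph{regular} if $\epsilon_f=1$.

\subsection{Bent partitions}
Let $\Gamma=\{A_i,\ i\in I\}$ be a partition of $V_n$ whose \emph{depth} $K=|I|$ is divisible by $p$. Its \emph{index map} $F:V_n\to I$ sends the points of $A_i$ to $i$. A map $B:I\to\mathbb{F}_p$ is \emph{balanced} if it takes each value $K/p$ times, in which case $\sum_{i}\zeta^{B(i)}=0$.

\begin{definition}[\cite{AM2022,WWFLL2026}]
$\Gamma$ is a bent partition if $B\circ F$ is bent for every balanced $B$. It is in class $\mathcal{WRBP}$ if each of these functions is also weakly regular.
\end{definition}

Splitting the Walsh sum over the cells gives
\begin{equation}\label{split}
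W_{B\circ F}(a)=\sum_{i\in I}\zeta^{B(i)}\chi_{-a}(A_i).
\end{equation}

A \emph{partial spread} of $V_n$ is a family of subspaces of size $q$, any two of which meet only in $0$. It is a \emph{spread} if it has $q+1$ members.

\section{Characterization of weakly regular bent partitions}
The key step is the following property of arbitrary bent partitions.

\begin{proposition}\label{key}
Let $\Gamma=\{A_i,\ i\in I\}$ be a bent partition of $V_n$ of depth $K\geq4$, with index map $F$. Then there are maps $G:V_n\to I$ and $\lambda,\mu:V_n\to\mathbb{C}$ such that
\begin{equation}\label{cells}
\chi_{-a}(A_i)=\mu(a)+\lambda(a)\,\delta_{G(a)}(i)\qquad(a\in V_n,\ i\in I).
\end{equation}
Moreover $|\lambda(a)|=q$, and for every balanced $B$,
\begin{equation}\label{walsh}
W_{B\circ F}(a)=\lambda(a)\,\zeta^{B(G(a))}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $a$ and write $z_i=\chi_{-a}(A_i)$. Let $i,j,k,l\in I$ be distinct, and put $w=\overline{(z_i-z_j)}\,(z_k-z_l)$.

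For each $t\in\{2,3\}$ there is a balanced $B$ with values $0,1,t,t+1$ at $i,j,k,l$. Indeed, for $p\geq5$ these four residues are distinct, while for $p\leq3$ none occurs more than twice and $K/p\geq2$. Put $S=W_{B\circ F}(a)$. By \eqref{split}, exchanging the values of $B$ at $i,j$ adds $u=(\zeta-1)(z_i-z_j)$ to $S$, exchanging those at $k,l$ adds $v=\zeta^t(\zeta-1)(z_k-z_l)$, and doing both adds $u+v$. All four maps are balanced, so $S$, $S+u$, $S+v$ and $S+u+v$ have absolute value $q$. By \eqref{rect}, $\mathrm{Re}(\overline{u}v)=0$. Thus
\[
\mathrm{Re}(\zeta^2w)=\mathrm{Re}(\zeta^3w)=0.
\]
If $p=2$, then $w$ is real, so $w=0$. If $p$ is odd, then again $w=0$, since otherwise $\zeta$ would be a quotient of purely imaginary numbers, hence real. Therefore
\begin{equation}\label{pairs}
z_i=z_j\quad\text{or}\quad z_k=z_l\qquad\text{whenever } i,j,k,l \text{ are distinct}.
\end{equation}

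Suppose that $z_i\neq z_j$ for some $i,j$. By \eqref{pairs}, all $z_k$ with $k\neq i,j$ have one value $\mu$. Take two such indices $k,l$. Applying \eqref{pairs} to the pairs $\{i,k\}$ and $\{j,l\}$ gives $z_i=\mu$ or $z_j=\mu$. So in every case the numbers $z_i$ agree with at most one exception, which is \eqref{cells}. Substituting \eqref{cells} into \eqref{split} gives \eqref{walsh}, and hence $|\lambda(a)|=q$.
\end{proof}

We can now prove the theorem of Wang, Wei, Fu, Li and Li.

\begin{theorem}[{\cite[Theorem 1]{WWFLL2026}}]\label{main}
Let $1\leq m\leq n/2$, with $m\geq2$ if $p=2$. For a partition $\Gamma=\{A_i,\ i\in V_m\}$ of $V_n$ with index map $F$, the following are equivalent.

(i) $\Gamma$ is a bent partition in class $\mathcal{WRBP}$.

(ii) The components $F_c$, $c\in V_m^*$, are weakly regular bent with a common sign $\epsilon$, where $\epsilon=1$ if $p\neq3$, and there are $G:V_n\to V_m$ and $h:V_n\to\mathbb{F}_p$ with $(F_c)^*=G_c+h$ for all $c\in V_m^*$.

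(iii) The components $F_c$, $c\in V_m^*$, are weakly regular bent with a common sign $\epsilon$, where $\epsilon=1$ if $p\neq3$, and the function $(F_d)^*+(F_e)^*-(F_{d+e})^*$ is the same for all $d,e\in V_m^*$ with $d+e\neq0$.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$: Nonzero linear forms on $V_m$ are balanced, so every $F_c$ is weakly regular bent. Fix $b\in V_m^*$ and let $\epsilon$ be the sign of $F_b$.

If $p^m=3$, then $V_m^*=\{b,-b\}$, and $F_{-b}$ also has sign $\epsilon$ because $W_{F_{-b}}(a)=\overline{W_{F_b}(-a)}$. It suffices to define $G$ and $h$ by $2G_b=(F_b)^*-(F_{-b})^*$ and $2h=(F_b)^*+(F_{-b})^*$.

Otherwise $p^m\geq4$, and Proposition \ref{key} gives $W_{F_c}=\lambda\zeta^{G_c}$ for all $c\in V_m^*$. Taking $c=b$ shows that $\lambda=\epsilon q\zeta^h$, where $h=(F_b)^*-G_b$. Hence every $F_c$ has sign $\epsilon$ and dual $G_c+h$.

It remains to show that $\epsilon=1$ for $p\geq5$. Let $i=G(0)$, choose $j\neq i$, and put
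\[
\varphi(a)=\chi_{-a}(A_i)-\chi_{-a}(A_j).
\]
By \eqref{cells}, $|\varphi(a)|^2\in\{0,p^n\}$. So Parseval's identity $\sum_a|\varphi(a)|^2=p^n(|A_i|+|A_j|)$ shows that the support of $\varphi$ has $|A_i|+|A_j|$ points. The support contains $0$, and it is closed under multiplication by $s\in\mathbb{F}_p^*$ because $\varphi(sa)$ is a Galois conjugate of $\varphi(a)$. Hence, modulo $p-1$,
\[
|A_i|+|A_j|\equiv1,\qquad\text{while}\qquad |A_i|=p^n-(p^m-1)|A_j|\equiv1 .
\]
It follows that $|A_i|-|A_j|\equiv1$. But $|A_i|-|A_j|=\lambda(0)=\epsilon q\zeta^{h(0)}$ is real, so it equals $\epsilon q\equiv\epsilon$. Thus $p-1$ divides $\epsilon-1$, and $\epsilon=1$.

$(ii)\Rightarrow(i)$: Let $B$ be balanced. Since $\zeta^B$ has sum zero, its Fourier expansion has no constant term, say $\zeta^{B(y)}=\sum_{c\in V_m^*}\beta_c\zeta^{\langle c,y\rangle}$. Using this at $y=F(x)$ and then at $y=G(a)$, we get
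\[
W_{B\circ F}(a)=\sum_{c\in V_m^*}\beta_cW_{F_c}(a)
=\epsilon q\zeta^{h(a)}\sum_{c\in V_m^*}\beta_c\zeta^{\langle c,G(a)\rangle}
=\epsilon q\zeta^{h(a)+B(G(a))}.
\]
So $B\circ F$ is weakly regular bent.

$(ii)\Leftrightarrow(iii)$: Under (ii), every function in (iii) equals $h$. Conversely, assume (iii) and call the common function $h$. Fix $a\in V_n$, and put $L(0)=0$ and $L(c)=(F_c)^*(a)-h(a)$ for $c\neq0$. Then $L(d+e)=L(d)+L(e)$ whenever $d+e\neq0$. Given $d$, choose $e\notin\{0,d\}$, which is possible as $p^m\geq3$. Then
\[
L(e)=L(d)+L(e-d)=L(d)+L(-d)+L(e),
\]
so $L(d)+L(-d)=0$ as well. Thus $L$ is additive, and $L(c)=\langle c,G(a)\rangle$ for some $G(a)\in V_m$. This proves (ii).
\end{proof}

\begin{remark}
For $a\neq0$, summing \eqref{cells} over $i$ gives $K\mu(a)=-\lambda(a)$. Hence the rational number $q^2/K^2=\mu(a)\overline{\mu(a)}$ is an algebraic integer, and $K$ divides $p^{n/2}$. This recovers, in even dimension, the results of \cite{WWF2025,Wu2026} on the depth.
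\end{remark}

\section{Bent partitions of maximal depth}
Proposition \ref{key} also determines the bent partitions of depth $q$. The next theorem was proved for $n\geq4$ and $\Gamma$ in class $\mathcal{WRBP}$ in \cite[Theorem 3]{WWFLL2026}. For partitions with $A_i=-A_i$ in odd characteristic, see \cite{WWFLL2026P}.

\begin{theorem}\label{spread}
Let $\Gamma=\{A_i,\ i\in I\}$ be a bent partition of $V_n$ of depth $q=p^{n/2}\geq4$. If $q=4$, assume that no cell is a single point. Then there are $\alpha\in V_n$, $i_0\in I$ and a spread $\{U',U'',U_i\ (i\neq i_0)\}$ such that $A_{i_0}=\alpha+(U'\cup U'')$ and $A_i=\alpha+U_i^*$ for $i\neq i_0$.
\end{theorem}

\begin{proof}
In Proposition \ref{key}, put $\eta=\lambda/q$ and $i_0=G(0)$. Then $|\eta(a)|=1$ and $\eta(0)=\pm1$. Summing \eqref{cells} over $i$ determines $\mu$ and gives
\begin{equation}\label{max}
\chi_{-a}(A_i)=q\delta_0(a)+\eta(a)\big(q\delta_{G(a)}(i)-1\big).
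\end{equation}
Let $i\neq i_0$ and $D_i=G^{-1}(i)$, so that $0\notin D_i$ and $|A_i|=q-\eta(0)$. Parseval's identity reads
\[
q^2|A_i|=|A_i|^2+(q-1)^2|D_i|+(q^2-1-|D_i|),
\]
which yields $|D_i|=q-\eta(0)$.

\emph{Step 1: $\eta(0)=1$.} We use a third moment, as in \cite[Proposition 1]{WWFLL2026}. Suppose that $\eta(0)=-1$. Then $A_{i_0}$ consists of one point $\alpha$, so $q>4$. For $a\neq0$, Eq.~\eqref{max} at $i_0$ forces $G(a)\neq i_0$ and $\eta(a)=-\chi_{-a}(\alpha)$. Hence $\chi_{-a}(A_i-\alpha)=1-q\delta_{G(a)}(i)$ for $a\neq0$, and
\[
\sum_{a\in V_n}\chi_{-a}(A_i-\alpha)^3=(q+1)^3+(q+1)(1-q)^3+(q^2-q-2)=q^2(q+1)(4-q)<0.
\]
This is impossible, since the sum is $q^2$ times the number of triples in $(A_i-\alpha)^3$ that add up to $0$.

\emph{Step 2: the cells $A_i$ with $i\neq i_0$.} Now $|A_i|=|D_i|=q-1$. For $a\in D_i$ we have $|\chi_{-a}(A_i)|=|A_i|$, so $\chi_{-a}$ is constant on $A_i$. Thus $A_i$ lies in a coset of the subspace $U_i=D_i^{\perp}$. Since $|U_i|$ is a power of $p$ and is at least $q-1$, we have $|U_i|\geq q$. Also $U_i^\perp$ contains the $q$ points of $D_i\cup\{0\}$. Therefore $|U_i|=q$ and $U_i^\perp=D_i\cup\{0\}$. So $A_i=\alpha_i+U_i^*$, where $\alpha_i$ is the missing point of the coset, and
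\[
\chi_{-a}(A_i)=\chi_{-a}(\alpha_i)\big(q\delta_{G(a)}(i)-1\big)\qquad(a\neq0).
\]
Comparison with \eqref{max} gives $\chi_{-a}(\alpha_i)=\eta(a)$ for all $a$. Hence all $\alpha_i$ are one point $\alpha$, and the $q-1$ subspaces $U_i$ form a partial spread.

\emph{Step 3: completion to a spread.} Let $T=V_n\setminus\bigcup_{i\neq i_0}U_i=(A_{i_0}-\alpha)^*$, so $T=-T$ and $|T|=2q-2$. We must show that $T\cup\{0\}$ is a union of two subspaces of size $q$. This is classical, and we include a proof along the lines of Shrikhande's characterization of lattice graphs \cite{S1959}.

If $q=4$, identify $V_n$ with $\mathbb{F}_4^2$ so that the three $U_i$ are $\{(x,0)\}$, $\{(0,x)\}$ and $\{(x,x)\}$, and take the other two $\mathbb{F}_4$-lines. Now let $q>4$. By \eqref{max}, $\chi_{-a}(T)\in\{q-2,-2\}$ for $a\neq0$. Hence, for all $a$,
\[
\chi_{-a}(T)^2=(q-4)\chi_{-a}(T)+2(q-2)+2q^2\delta_0(a).
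\]
By Fourier inversion, $|T\cap(T+z)|$ is $q-2$ for $z\in T$ and is $2$ for $z\notin T\cup\{0\}$.

For $x\in T$, let $N_x=\{y\in T: y-x\in T\cup\{0\}\}$, a set of size $q-1$. Let $y\in T\setminus N_x$. Then $N_x\cap N_y$ lies in $(T+x)\cap(T+y)$, which has two points, one of them $0$. So $|N_x\cap N_y|\leq1$. A point $z\in T\setminus(N_x\cup N_y)$ would give
\[
2q-2\geq|N_x\cup N_y\cup N_z|\geq3(q-1)-3,
\]
contrary to $q>4$. Hence $N_y=T\setminus N_x$ for every $y\in T\setminus N_x$. Consequently $T$ splits into two sets $X$ and $Y$ of size $q-1$, with $N_x=X$ for $x\in X$ and $N_y=Y$ for $y\in Y$. For distinct $x,x'\in X$ we have $x-x'\in N_x=X$, and then also $-x'=(x-x')-x\in X$. So $U'=X\cup\{0\}$ is a subspace, and likewise $U''=Y\cup\{0\}$.
\end{proof}

\section{Conclusion}
Two disjoint exchanges of labels show that, in any bent partition of depth at least $4$, each character has the same sum on all cells but one. The form $G_c+h$ of the duals and the equality of the signs follow at once, and a count modulo $p-1$ determines the sign for $p\geq5$. The same fact identifies the bent partitions of depth $p^{n/2}\geq4$ with translates of spreads in which two members are merged, apart from those of depth $4$ that have a one-point cell.

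\end{document}
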